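\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.95in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\NN}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\negl}{neg}
\numberwithin{equation}{section}
\title{Fuglede's conjecture holds in $\F_p^3$\\ for sets of at least $p^{2-c}$ points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A nonempty subset of $\F_p^3$ is conjectured to be spectral exactly when
it tiles by translation. This is known for $p\le11$. For a general prime,
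a counterexample must have $mp$ points with $2\le m\le p-1$, and only
about $\sqrt p$ of these values of $m$ have been excluded. We exclude all
$m\ge p^{1-c}$, where $c>0$ is an absolute constant. Thus the conjecture
holds, for every prime, for all sets of at least $p^{2-c}$ points. The
proof uses vanishing moments and a Cayley--Bacharach argument to place
large parts of a spectral pair on varieties of small degree. Point counts
on these varieties make almost all moments vanish, and a trace identity
then gives a contradiction. No computation is used. The range
$2\le m<p^{1-c}$ remains open.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We prove Fuglede's conjecture in $\F_p^3$, simultaneously for all primes
$p$, for sets with at least $p^{2-c}$ points. Here $\F_p$ is the prime
field of order $p$, and $c$ is a positive absolute constant.

The problem comes from Euclidean harmonic analysis. Fuglede \cite{Fuglede}
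proposed that a subset of $\R^d$ of positive finite measure carries an
orthogonal basis of exponentials exactly when its translates tile $\R^d$.
Tao \cite{Tao} obtained counterexamples for $d\ge5$ by lifting them from
a finite group. Both implications are now known to fail for $d\ge3$
\cite{KM,FMM}, and a recent preprint of Zhang \cite{Zhang} treats $d=2$.
These examples also begin in finite groups.

A nonempty set $E\subseteq\F_p^d$ \emph{tiles} if some of its translates
partition $\F_p^d$; the set of translation vectors is a \emph{tiling
complement}. It is \emph{spectral} if there is a set $A\subseteq\F_p^d$
such that the functions $x\mapsto\exp(2\pi i\,a\cdot x/p)$, $a\in A$,
are an orthogonal basis of $\mathbb C^E$. In that case $|A|=|E|$, and
$(E,A)$ is a \emph{spectral pair}. The conjecture for $\F_p^d$ is that
the two properties coincide.

It holds for $d\le2$, by Iosevich, Mayeli, and Pakianathan \cite{IMP}.
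It fails for odd $p$ and $d\ge4$, and for $p=2$ and $d\ge10$, by Aten et
al.\ \cite{Aten} and Ferguson and Sothanaphan \cite{FS}. Kadowaki
\cite{Kadowaki} proved it in $\F_2^7$, and Ferguson and Iosevich
\cite{FI} in $\F_2^8$. Apart from the single group $\F_2^9$, therefore,
only dimension three is undecided. In that dimension every tile is
spectral, and a spectral set tiles unless it has
\begin{equation}\label{eq:intermediate}
 mp\ \text{points},\qquad 2\le m\le p-1
\end{equation}
(see \cite{Aten}). The problem is to exclude these cardinalities.

Two kinds of results precede ours. The first treats one prime at a time.
Fallon, Mayeli, and Villano \cite{FMV} excluded \eqref{eq:intermediate}
for $p\le7$. Ferguson and Iosevich \cite{FI} did so for $p=11$, combining
moment identities with computer classifications particular to that field.
The second kind applies to all primes. Here \cite{FMV} removes $m=p-1$
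and $m=p-2$, and Malikiosis \cite{Malikiosis} uses linear programming to
remove the range
\[
 p^2-(p-1)\sqrt p<|E|<p^2 .
\]
To our knowledge this is the best general result. It covers about
$\sqrt p$ of the $p-2$ cardinalities, and Malikiosis observes that his
blocking-set witness could at best reach down to about $p^2/3$.
Our principal conclusion covers all but $p^{1-c}$ of them.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $p$
be any prime, and let $E\subseteq\F_p^3$ have at least $p^{2-c}$ points.
Then the following are equivalent: $E$ is spectral; $E$ tiles $\F_p^3$;
and some linear subspace is a tiling complement of $E$.
\end{theorem}

\begin{corollary}
A spectral subset of $\F_p^3$ which does not tile has $mp$ points, with
$2\le m<p^{1-c}$.
\end{corollary}

The proof plays the two members of a spectral pair against each other.
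Suppose that all mixed moments of $E$ and $A$ of degree less than $k$
vanish in $\F_p$, and that $E$ has a nonzero moment of degree $k\le p-2$.
On one hand, the directions determined by $A$ then lie on a plane curve
of degree $k$. On the other hand, $A$ has the Cayley--Bacharach property
in degree $k-1$. This forces a large part of $A$ onto a surface of small
degree, or onto curves that each carry almost $2k$ points or more. We
show that in both cases $A$ determines too many directions, unless $k$ is
very close to $p$. A trace identity rules out that last possibility.

The full conjecture in $\F_p^3$ is not proved here. We do not compute
$c$, and the theorem says nothing about small $m$. In particular, it
completes no new prime and does not replace the proof for $p=11$.

Section~\ref{sec:moments} contains the elementary estimates, and
Section~\ref{sec:small} the tools from algebraic geometry.
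Section~\ref{sec:structure} produces the curves and surfaces, which are
studied in Sections~\ref{sec:curves} and~\ref{sec:surfaces}. The final
section proves the theorem and compares the method with the one at $p=11$.

\section{Reductions, moments, and direction lemmas}\label{sec:moments}

Throughout, $(E,A)$ is a spectral pair in $\F_p^3$ with
$|E|=|A|=N=mp$ and $2\le m\le p-1$. We put $\mu=m/p$ and
$K=\overline{\F}_p$. The direction of a nonzero vector $x$ is written
$[x]$. For a normal $u\in\PG(2,p)$, with a fixed representative, the
\emph{profile} of a set $X$ is the function
\[
 n_X(u,z)=|\{x\in X:u\cdot x=z\}|,\qquad z\in\F_p .
\]
The normal is \emph{uniform} for $X$ if this profile is constant. We
quote the following facts from \cite{Aten,FMV}; a short proof is given
in \cite[Lemma~8.2]{FI}.

\begin{lemma}\label{lem:basic}
The pair $(A,E)$ is also spectral. The direction of every nonzero
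difference of one member is uniform for the other. Neither member is
uniform for all the normals on a projective line. Each member has at most
$p$ points on a plane and at most $\min(m,p-m)$ points on a line.
\end{lemma}

For $X\in\{E,A\}$, let $k_X$ be the largest integer $k\le p-1$ such that
\begin{equation}\label{eq:moments}
 \sum_{x\in X}G(x)=0\qquad
 \text{for all }G\in K[x_1,x_2,x_3]\text{ with }\deg G<k .
\end{equation}
Since $p\mid N$, we have $k_X\ge1$. The next two observations are used
repeatedly in \cite{FI} at $p=11$.

\begin{lemma}\label{lem:form}
Every profile of $E$ agrees modulo $p$ with a polynomial of degree at
most $p-1-k_E$. If $k_E\le p-2$, then
\[
 F(v)=\sum_{e\in E}(v\cdot e)^{k_E}
\]
is a nonzero form of degree $k_E$ which vanishes on $A-A$.
\end{lemma}
\begin{proof}
For the first assertion, expand
$n_E(u,z)\equiv\sum_e\bigl(1-(z-u\cdot e)^{p-1}\bigr)$. The coefficients
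of $F$ are invertible multiples of the moments of degree $k_E$, so
$F\ne0$. If $v$ is uniform for $E$, then $F(v)=m\sum_zz^{k_E}=0$.
\end{proof}

Whenever $F$ is defined, $Z\subset\PG(2,p)$ denotes its zero set. A line
which does not divide $F$ has at most $k_E$ points in $Z$, and
$|Z|\le k_E(p+1)$.

For $X,Y\subseteq\F_p^3$, put
\begin{align*}
 t_{X,Y}(v)&=|\{(x,y)\in X\times Y:x\ne y,\ [x-y]=v\}|,\\
 \kappa_{X,Y}(u)&=\frac1p\sum_z\Bigl(n_X(u,z)-\frac{|X|}p\Bigr)
                               \Bigl(n_Y(u,z)-\frac{|Y|}p\Bigr),
\end{align*}
and abbreviate $t_X=t_{X,X}$ and $\kappa_X=\kappa_{X,X}$. A nonzero
vector is orthogonal to $p+1$ normals, exactly one of which lies in
$v^\perp$ unless the vector has direction $v$. Counting pairs in common
planes therefore gives
\begin{equation}\label{eq:pairs}
 t_{X,Y}(v)=\frac{|X||Y|}{p^2}-|X\cap Y|+\sum_{u\perp v}\kappa_{X,Y}(u),
 \qquad
 \sum_u\kappa_X(u)=p|X|-\frac{|X|^2}{p^2}.
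\end{equation}
The square of the incidence matrix of $\PG(2,p)$ is $pI+J$. Hence for
every real function $\phi$ there is a constant $\tau$ with
\begin{equation}\label{eq:incidence}
 \sum_v\Bigl(\sum_{u\perp v}\phi(u)-\tau\Bigr)^2\le p\sum_u\phi(u)^2 .
\end{equation}
For $X=Y=A$, these are the identities behind
\cite[Proposition~8.6]{FI}. For subsets $X,Y$ of $A$, the plane bound
and Cauchy--Schwarz give
\begin{equation}\label{eq:kappa}
 0\le\kappa_X\le p^2,\qquad \sum_u\kappa_X(u)\le p^3,\qquad
 \kappa_{X,Y}^2\le\kappa_X\kappa_Y .
\end{equation}

\begin{lemma}[More moments than collinear points]\label{lem:lower}
For $X\in\{E,A\}$,
\[
 k_X\ge m\qquad\text{and}\qquad k_X\ge\min(m,p-m)+\frac{\mu^3p}{72}-1 .
\]
\end{lemma}
\begin{proof}
By symmetry take $k=k_E$. Both assertions are clear if $k=p-1$, so assume
$k\le p-2$. The plane bound gives $\kappa_A\le m(p-m)$, and
\eqref{eq:pairs} reads
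\[
 t_A(v)=\sum_{u\perp v}\kappa_A(u)-m(p-m),\qquad
 \sum_u\kappa_A(u)=m(p^2-m).
\]
The function $t_A$ is supported on $Z$ and has sum $N(N-1)$. By
\eqref{eq:incidence}, $\sum t_A^2\le m^4p^2+m^2p^4\le2m^2p^4$.
Cauchy--Schwarz now gives $|Z|\ge m^2/8$.

Suppose that exactly $l\le k$ rational lines divide $F$, and put
$\Gamma=|Z|-l(p+1-k)$. Summing $t_A$ over $Z$, we obtain
\[
 N(N-1)=\sum_u\kappa_A(u)|Z\cap u^\perp|-m(p-m)|Z|
 \le km(p^2-m)-m(p-m)\Gamma .
\]
Thus
\[
 k\ge m-\frac1p+\frac{(p-m)\Gamma}{p^2}.
\]
Since $|Z|\ge l(p+1)-\binom l2$, we have $\Gamma\ge lk/2\ge0$, and so
$k\ge m$. Moreover $|Z|\le\Gamma+lp\le3p\Gamma/k$, whence
$\Gamma\ge m^3/(24p)$. It follows that $k\ge m+\mu^3(p-m)/24-1$, which
suffices when $\mu\le2/3$. When $\mu>2/3$, use $k\ge m\ge(p-m)+p/3$.
\end{proof}

\section{Varieties of small degree}\label{sec:small}

We shall prove the following statement, from which
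Theorem~\ref{thm:main} follows quickly.

\begin{proposition}\label{prop:sequence}
There is no sequence of spectral pairs of cardinality
\eqref{eq:intermediate} with $p\to\infty$ and $\log m/\log p\to1$.
\end{proposition}

Assume from now on that such a sequence is given, and fix a nonprincipal
ultrafilter on its indices. All objects may depend on the index, and all
assertions are meant for a set of indices in the ultrafilter. We write
\begin{align*}
 X\lessapprox Y&\quad\text{if }|X|\le p^{\varepsilon}Y
   \text{ for every fixed }\varepsilon>0,\\
 X\lll Y&\quad\text{if }|X|\le p^{-\varepsilon}Y
   \text{ for some fixed }\varepsilon>0 .
\end{align*}
We use $\negl(Y)$ for a quantity which is $\lll Y$, and call a quantity
\emph{small} if it is $\lessapprox1$. Thus $1/\mu$ is small. For
$X\ge0$ and $Y>0$, exactly one of $X\lll Y$ and $X\gtrapprox Y$ holds.
An estimate proved for every choice of an auxiliary object is
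automatically uniform, because it applies to the worst choice at each
index.

A variety or morphism is \emph{small} if it is defined, in a space of
bounded dimension, by polynomials of small degree. A small degree is less
than $p$, so covers of small degree are separable and tamely ramified.
We use three standard facts.
\begin{enumerate}
\item (B\'ezout; see \cite{Heintz}.) Components, fibre products, and
closures of images of small varieties are small, and the number of
components is small. An affine variety of dimension $n$ and degree $D$
has at most $Dp^n$ rational points.
\item (Weil; see \cite{AP} for singular curves.) A small absolutely
irreducible curve over $\F_p$ has $p+\negl(p)$ rational points.
\item (Effective Bertini--Noether.) Let $Y\to T$ be a small morphism,
with $T$ irreducible and all fibres of dimension at most $n$. If the
geometric generic fibre has exactly one component of dimension $n$, then
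so does every geometric fibre outside a small proper closed subset of $T$.
\end{enumerate}
A general linear projection reduces the third fact to a family of
hypersurfaces. There it follows from Kaltofen's theorem \cite{Kaltofen}
that absolute irreducibility of a polynomial of degree $D$ is detected
by forms of degree $D^{O(1)}$ in its coefficients.

\subsection{A mixing lemma}

Let $C$ be a curve, and let $T$ and $Y$ be varieties, all small,
absolutely irreducible, and defined over $\F_p$. Let
$\pi:Y\to C\times T$ be a small dominant morphism over $\F_p$ with finite
fibres. We call $\pi$ \emph{mixing} if, for every irreducible curve $C'$
over $K$ with a dominant map of small degree to $C$, the fields $K(Y)$
and $\overline{K(T)}(C')$ are linearly disjoint over $K(C\times T)$.
The bar denotes a separable closure. The next lemma is a Cauchy--Schwarz
argument of the kind underlying Tao's algebraic regularity lemma
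\cite{TaoReg}.

\begin{lemma}\label{lem:mixing}
Suppose that $\pi$ is mixing, and let $\nu(x,y)$ be the number of
rational points of $\pi^{-1}(x,y)$. Let $S\subseteq T(\F_p)$ be nonempty
and meet every small proper closed subset of $T$ in $\lll|S|$ points.
Then every $\phi:S\to[-1,1]$ satisfies
\[
 \sum_{x\in C(\F_p)}\Bigl|\sum_{y\in S}\phi(y)\bigl(\nu(x,y)-1\bigr)\Bigr|
 \lll p|S| .
\]
\end{lemma}
\begin{proof}
Write $Y_y$ for the fibre over $y\in T$. Its one-dimensional components
dominate $C$. Taking $C'=C$ in the definition, we see that $Y_{y'}$ has
exactly one such component for all $y'$ outside a small proper closed
set. Fix such a $y'$, and now take $C'$ to be that component. Then
$Y_y\times_CY_{y'}$ has exactly one component of dimension one, for all
$y$ outside another small proper closed set. By Weil's bound,
\[
 \sum_x\bigl(\nu(x,y)-1\bigr)\bigl(\nu(x,y')-1\bigr)\lll p
\]
for all but $\lll|S|^2$ pairs in $S^2$. For the remaining pairs the sum
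is $\lessapprox p$, since $\nu$ is small. Hence the squares of the inner
sums in the lemma add up to $\lll p|S|^2$. Apply Cauchy--Schwarz.
\end{proof}

\subsection{Projections of a plane curve}

In characteristic zero, the monodromy assertion below is contained in the
theorem of Pirola and Schlesinger \cite{PS}.

\begin{lemma}\label{lem:monodromy}
Let $\gamma$ and $\beta$ be irreducible projective plane curves of small
degree over an algebraically closed field of characteristic $p$, with
$\sigma=\deg\gamma\ge2$. Put $\sigma'=\sigma-1$ if $\beta=\gamma$, and
$\sigma'=\sigma$ otherwise. Projection of $\gamma$ from the generic point
$P$ of $\beta$ has geometric monodromy group $S_{\sigma'}$. If
$\sigma'\ge2$, one of its branch lines is a generic tangent of $\gamma$.
\end{lemma}
\begin{proof}
We may assume $\sigma'\ge2$. Plane curves of degree less than $p$ are
reflexive (see \cite{HKT}). Hence a generic tangent of $\gamma$ passes
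through no point defined over the ground field, has one ordinary
tangency, and is otherwise transverse to $\gamma\cup\beta$. In particular
it meets $\beta$ transversely at a generic point. This proves the last
assertion, and puts a transposition in the geometric monodromy group.

Now consider the Galois group of the intersection of a generic line with
$\gamma\cup\beta$. It is doubly transitive on the points of $\gamma$,
because $\gamma\times\gamma$ is irreducible. It contains a transposition
of two of them which fixes all the other points. It therefore contains
every such transposition. Consequently the stabilizer of a point
$P\in\beta$ induces $S_{\sigma'}$ on the remaining points of $\gamma$.
This is the monodromy group over the function field of $\beta$. The
geometric group is a normal subgroup containing a transposition, so it
is all of $S_{\sigma'}$.
\end{proof}

\section{Vanishing moments force curves or surfaces}\label{sec:structure}

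By \eqref{eq:moments}, no polynomial of degree less than $k_X$ vanishes
at all but exactly one point of $X$. It is a familiar principle that
sets with this Cayley--Bacharach property and few points lie on curves of
low degree; see, for example, \cite{Banerjee,LSU}. Our sets have about
$k_X^2$ points, so surfaces must also be allowed. We begin with a
classical interpolation lemma.

\begin{lemma}\label{lem:separate}
Let $a$ be an isolated common zero of $f_1,f_2,f_3\in K[x_1,x_2,x_3]$.
Some polynomial of degree at most $\sum\deg f_i-3$ equals one at $a$ and
vanishes at every other common zero.
\end{lemma}
\begin{proof}
Write $f_i(y)-f_i(x)=\sum_j\Delta_{ij}(x,y)(y_j-x_j)$ with
$\deg\Delta_{ij}<\deg f_i$, and put $\Delta=\det(\Delta_{ij})$. Let $R$
be the local ring of $K[y]/(f_1,f_2,f_3)$ at $a$. By Wiebe's theorem
\cite[Section~2.3]{BH}, $\Delta(a,y)$ generates the socle of $R$, and so
is nonzero. If $b\ne a$ is a common zero, Cramer's rule gives
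$(y_j-b_j)\Delta(b,y)=0$ in $R$ for all $j$. Some $y_j-b_j$ is a unit, so
$\Delta(b,y)=0$. Take $x\mapsto\lambda(\Delta(x,\cdot))$, where $\lambda$
is a linear functional on $R$ with $\lambda(\Delta(a,\cdot))=1$.
\end{proof}

\begin{lemma}\label{lem:curves}
Let $f_1,f_2\in K[x_1,x_2,x_3]$ be coprime, and put
$d=\deg f_1+\deg f_2$. Let $C$ be a reduced curve of degree $r$ on which
both vanish.
\begin{enumerate}
\item For $n\ge d$, the polynomials of degree at most $n$ restrict to a
space of dimension greater than $r(n-d)$ on $C$.
\item If $C$ is defined and irreducible over $\F_p$, but not absolutely
irreducible, then $|C(\F_p)|\le(d+1)r$.
\item If $C$ is defined over $\F_p$ and absolutely irreducible, and $j$
is a small positive integer less than $r$, then
$|C(\F_p)|\le2pr/j+O(j^4dr)$, with an absolute implied constant.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:separate}, with $f_3$ linear, the $r$ points of a
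general plane section of $C$ impose independent conditions in every
degree at least $d$. The Hilbert function of $C$ therefore increases by
at least $r$ in each of these degrees. This proves (1), and shows that
the projective closure has arithmetic genus at most $dr$. Hence $C$ has
at most $(d+1)r$ singular points. In (2), every rational point lies on
two conjugate components and is singular.

For (3), let $\widetilde C$ be the smooth projective model, of genus
$g\le dr$. It suffices to bound $|\widetilde C(\F_p)|$. Put
$n=j(j+3)/2<p$. A general projection maps $C$ onto a plane curve of
degree $r>j$. Thus forms of degree $j$ supply linearly independent
sections $b_0,\ldots,b_n$, defined over $\F_p$, of a line bundle of
degree $jr$ on $\widetilde C$.

If their Wronskian is nonzero, the linear system is classical, and its
Frobenius orders satisfy $\nu_i\le i+1$. The St\"ohr--Voloch theorem
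\cite[Proposition~2.1 and Theorem~2.13]{SV} then gives
\[
 |\widetilde C(\F_p)|\le
 \frac{(\nu_1+\cdots+\nu_{n-1})(2g-2)+(p+n)jr}{n}
 \le\frac{2pr}j+O(j^2dr).
\]
If the Wronskian vanishes, the $b_i$ are dependent over the field of
$p$th powers in $\F_p(C)$. In a minimal relation, the ratios of the
coefficients are, up to sign, ratios of Wronskians of at most $n$
sections. They therefore have degree at most $njr+n^2g$. One such ratio
is $h^p$ with $h\in\F_p(C)$ nonconstant, since the $b_i$ are independent
over $\F_p$. Hence
$|\widetilde C(\F_p)|\le(p+1)\deg h\le2(njr+n^2g)=O(j^4dr)$.
\end{proof}

An irreducible surface $\Sigma\subset\Aff^3_K$ of small degree is
\emph{rich} for $X\in\{E,A\}$ if $|X\cap\Sigma|\gtrapprox p^2$. A rich
surface is defined over $\F_p$, since otherwise its rational points lie
on a small curve. It is not a plane, by Lemma~\ref{lem:basic}. For the
rest of the paper we fix
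\[
 \eta=\eta_0\mu^5,
\]
where $\eta_0>0$ is an absolute constant sufficiently close to zero.
Note that $\eta\gtrapprox1$.

\begin{proposition}[Curves or surfaces]\label{prop:structure}
Let $X\in\{E,A\}$. There are rich surfaces $\Sigma_1,\ldots,\Sigma_s$,
with $s\ge0$ small, such that the following holds for
$X'=X\setminus\bigcup_j\Sigma_j$. There are at most $2p$ absolutely
irreducible curves $C_i$ over $\F_p$, of degrees $r_i$, and disjoint sets
$X_i\subseteq X'\cap C_i$, with
\begin{equation}\label{eq:good}
 2\le r_i\le17/\mu,\qquad |X_i|\ge r_i(k_X-6\eta p),\qquad
 \sum_i|X_i|\ge\eta|X'| .
\end{equation}
\end{proposition}
\begin{proof}
Put $k=k_X$ and $D=\lfloor\eta p\rfloor$. Let $f$ be a nonzero polynomial
of least degree vanishing on $X$. It is squarefree, and counting
coefficients gives $\deg f\le2p^{2/3}\lll D$. Call an irreducible factor
$q$ of $f$ \emph{essential} if it divides every polynomial of degree at
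most $D$ that vanishes on $X\cap\{q=0\}$. In that case
\[
 |X\cap\{q=0\}|\ge\binom{D+3}3-\binom{D-\deg q+3}3\ge\tfrac14D^2\deg q .
\]
The same inequality holds for the product $f_0$ of all essential factors.
Thus $\deg f_0$ is small, and the essential factors define rich surfaces.
These are the $\Sigma_j$. If $X'$ is empty, there is nothing more to
prove.

Put $f_1=f/f_0$. For each irreducible factor $q$ of $f_1$, choose $h_q$
of degree at most $D$ which vanishes on $X\cap\{q=0\}$ and is not
divisible by $q$. Then $f_2=\sum_qh_qf_1/q$ is coprime to $f_1$. Both
vanish on $X'$, and $d=\deg f_1+\deg f_2\le2\eta p$. Put
$n=k-\deg f_0-d$, so that $n-d\ge k-5\eta p>0$.

Consider the common zeros of all polynomials of degree at most $n$ that
vanish on $X'$. This set is defined over $\F_p$ and lies in
$\{f_1=f_2=0\}$. Let $C$ be the union of its curves. We claim that
$X'\subseteq C$. If $a\in X'\setminus C$, then a general polynomial $f_3$
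of this kind vanishes on no component of $\{f_1=f_2=0\}$ through $a$.
Lemma~\ref{lem:separate} gives $G$ of degree at most $d+n-3$, with
$G(a)=1$ and $G=0$ on $X'\setminus\{a\}$. Then $\deg(f_0G)<k$, but
$\sum_Xf_0G=f_0(a)\ne0$. This contradicts \eqref{eq:moments} and proves
the claim.

A polynomial of degree at most $n$ which vanishes on $X'$ vanishes on
$C$. By Lemma~\ref{lem:curves}(1),
\[
 (k-5\eta p)\deg C\le|X'| .
\]
Assign each point of $X'$ to one $\F_p$-irreducible component $C_i$ of
$C$ containing it, and let $X_i$ be the set assigned to $C_i$. Discard
the components with $|X_i|<r_i(k-6\eta p)$, where $r_i=\deg C_i$. By the
last inequality, at most $(1-\eta)|X'|$ points are lost.

Each remaining component has at least $r_i\mu p/2$ assigned points, so
there are at most $2p$ of them. By Lemma~\ref{lem:curves}(2), each is
absolutely irreducible. If $r_i>j=\lceil16/\mu\rceil$, then
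Lemma~\ref{lem:curves}(3) gives $|X_i|\le r_i\mu p(1/8+O(\eta_0))$, which
is false. Thus $r_i\le17/\mu$. Finally, Lemma~\ref{lem:lower} gives
$k-6\eta p>\min(m,p-m)$, so no remaining component is a line.
\end{proof}

If at least one curve occurs in the proposition, Weil's bound gives
\begin{equation}\label{eq:half}
 2(k_X-6\eta p)\le p+\negl(p),\qquad\text{so that}\qquad k_X\le2p/3 .
\end{equation}

\section{Excluding unions of curves}\label{sec:curves}

Interchanging the two members if necessary, we assume from now on that
\[
 k_A\ge k_E,\qquad\text{and we write }k=k_E .
\]
For $X=A$, we denote the sets in Proposition~\ref{prop:structure} by $A'$
and $A_i$. Thus $|A_i|\ge r_i(k-6\eta p)$.

\begin{proposition}\label{prop:rich}
The set $A$ has a rich surface.
\end{proposition}

Suppose that it has none. Then $A'=A$, so there are curves $C_i$, and $F$
is defined by \eqref{eq:half}. Fix one of these curves, and call it $C_0$.
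Projection from a point of $A$ sends $A_0$ into $Z$. We shall show that
the projections of $C_0$ are equidistributed, so that on average only
about $k$ points of $C_0$ can land in $Z$.

Let $T\subset\Aff^3$ be the complement of the plane of $C_0$ if $C_0$ is
planar, and the complement of $C_0$ otherwise. For $b\in T$, let
$\gamma_b\subset\PP^2$ be the closure of the image of $C_0$ under
$x\mapsto[x-b]$. The fibres of this map have at most $r_0$ points.

\begin{lemma}\label{lem:dominant}
For every irreducible curve $C\subset T$, the map
$C\times C_0\to\PP^2$ given by $(b,x)\mapsto[x-b]$ is dominant.
\end{lemma}
\begin{proof}
Otherwise $x-b$ and the tangent directions at general points $b$ and $x$
are linearly dependent. Projection of $C_0$ from the tangent line at $b$
then has zero differential. Its degree is less than $p$, so it is
constant. Thus $C_0$ lies in a plane through $b$, contrary to $b\in T$.
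\end{proof}

In particular, for each $b$ only finitely many $b'\in T$ satisfy
$\gamma_{b'}=\gamma_b$. Let $C=C_i\cap T$ be nonempty. The closure $W$ of
the set of such pairs $(b,b')\in C\times T$ is small and has dimension at
most one. Put
\[
 Y=\{(b,b',x,x')\in C\times T\times C_0\times C_0:
      (b,b')\notin W,\ [x-b]=[x'-b']\}.
\]
Writing $b'=x'-\lambda(x-b)$ identifies $Y$ with a dense open subset of
$C\times C_0\times C_0\times\Aff^1$. The projection $Y\to C\times T$ has
finite fibres, and is dominant because both varieties have dimension four.

\begin{lemma}\label{lem:curvemixing}
The projection $Y\to C\times T$ is mixing.
\end{lemma}
\begin{proof}
Let $C'\to C$ have small degree. The variety $Y'=Y\times_CC'$ is open in
$C'\times C_0\times C_0\times\Aff^1$, and hence irreducible. Let $K'$ be
the algebraic closure of $K(T)$ in $K(Y')$. We must show that $K'=K(T)$.
Its degree is at most $[K(Y'):K(C\times T)]$, which is small.

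Fix $x'$ to be the generic point of $C_0$, and extend constants
accordingly. Then $Y'\to T$ is birationally the pullback of the
generically finite map $C'\times C_0\to\PP^2$ along the projection
$b'\mapsto[x'-b']$. It is therefore unramified over every prime divisor
of $\PP^3$ which is not a cone with vertex $x'$. A prime divisor which
ramifies in $K'$ is defined over $K$, so every point of $C_0$ must be a
vertex of it. The vertices of a surface form a linear space, and $C_0$ is
not a line. The divisor can thus only be the plane of $C_0$.

Hence $K'$ defines a tame cover of $\PP^3$ branched along at most one
plane. Its restriction to a general line is irreducible, by Bertini's
theorem, and has at most one branch point. The Riemann--Hurwitz formula
shows that it has degree one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rich}]
Put $S=T\cap\bigcup_iA_i$, so that $|S|\gtrapprox p^2$. Since $A$ has no
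rich surface, $S$ satisfies the hypothesis of Lemma~\ref{lem:mixing}.
Define
\[
 \psi(v)=|\{(b,x)\in S\times C_0(\F_p):[x-b]=v\}| .
\]
Then $\sum_v\psi(v)=|S|(p+\negl(p))$, and $\sum_v\psi(v)^2$ counts the
solutions of $[x-b]=[x'-b']$ with $b,b'\in S$. For each curve $C_i$, the
pairs $(b,b')\in W$ contribute $\lessapprox p^2$ solutions. Apply
Lemmas~\ref{lem:mixing} and~\ref{lem:curvemixing} to the other pairs, and
sum over the at most $2p$ curves. We obtain
$\sum_v\psi(v)^2=|S|^2+\negl(|S|^2)$, and therefore
\[
 \sum_v\bigl(\psi(v)-|S|/p\bigr)^2\lll|S|^2 .
\]
If $b\in S$ and $x\in A_0$, then $[x-b]\in Z$. Hence
\[
 |S||A_0|\le\sum_{v\in Z}\psi(v)\le\frac{|S||Z|}p+\negl(p|S|)
 \le|S|\bigl(k+\negl(p)\bigr).
\]
This is impossible, because $|A_0|\ge2(k-6\eta p)$ and $k\ge\mu p$.
\end{proof}

\section{Directions determined on a surface}\label{sec:surfaces}

The aim of this section is to show that $p-k\lll p$. Let $\Sigma$ be a
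rich surface for $A$, of degree $\sigma\ge2$. Two types need separate
attention. If $\Sigma$ is a \emph{cylinder}, that is, a union of parallel
lines, its direction $v_0$ is unique and hence rational. We then call the
normals $u\perp v_0$ \emph{exceptional}. If $\Sigma$ is a \emph{quadric
cone}, affinely equivalent to $x_1x_3=x_2^2$, we call $u$ exceptional
when $u^\perp$ is tangent to its conic at infinity. Other surfaces have
no exceptional normals.

\subsection{Most profiles are nearly constant}

\begin{lemma}\label{lem:surfacemixing}
There are a small plane curve $\Theta$ and a set of at most $\sigma$
normals with the following property. If $u\ne u'$ are nonexceptional and
outside that set, and the point $u^\perp\cap u'^\perp$ is not on
$\Theta$, then $x\mapsto(u\cdot x,u'\cdot x)$ is a mixing morphism
$\Sigma\to\Aff^1\times\Aff^1$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:monodromy} to a generic plane section of $\Sigma$
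and its line at infinity. For a generic direction $v$, projection of
$\Sigma$ along $v$ thus has doubly transitive monodromy. Also, some line
of direction $v$ has one ordinary tangency at a smooth point and is
otherwise transverse. Double transitivity says that the pairs of distinct
points with difference of direction $v$ form a variety with one
two-dimensional component. Both properties therefore persist for $v$
outside a small curve $\Theta$, which we take to contain the curve of
$\Sigma$ at infinity. For $v\notin\Theta$, the projection is finite with
geometric monodromy group $S_\sigma$.

Put $z=u\cdot x$ and $z'=u'\cdot x$, and suppose that the morphism is not
mixing. The fields $\Omega=\overline{K(z)}(z')$ and
$\Omega'=\overline{K(z')}(z)$ are linearly disjoint Galois extensions of
$K(z,z')$, and $K(\Sigma)$ meets their compositum nontrivially. Since
$S_\sigma$ is primitive, $K(\Sigma)\subseteq\Omega\Omega'$. Hence
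$S_\sigma$ is generated by two commuting normal subgroups, the images of
the two Galois groups.

If $\sigma\ge3$, one of these subgroups is trivial. Indeed, their
intersection is central, hence trivial, whereas any two nontrivial normal
subgroups of $S_\sigma$ meet nontrivially. So $K(\Sigma)$ lies in
$\Omega$ or in $\Omega'$. If $\sigma=2$, write $\Sigma$ as
$w^2=q(z,z')$, with $q$ squarefree of degree at most two. The inclusion
gives $q=q_1(z)q_2(z')$. If both factors are nonconstant, then $\Sigma$
is a quadric cone and $u$ is exceptional. Thus again $K(\Sigma)$ lies in
$\Omega$ or in $\Omega'$.

Say $K(\Sigma)\subseteq\Omega$. The generic plane with normal $u$ then
cuts $\Sigma$ in $\sigma$ components, which must be lines. So $u$ is
orthogonal to a line of $\Sigma$ through its generic point. There are at
most $\sigma$ such lines, since they lie in the tangent plane. If one of
them is orthogonal to two rational normals, its direction is constant,
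and both normals are exceptional for the cylinder $\Sigma$. This leaves
at most $\sigma$ nonexceptional possibilities for $u$.
\end{proof}

\begin{lemma}\label{lem:flat}
If $B\subseteq A\cap\Sigma$, then the sum of $\kappa_B(u)^2$ over the
nonexceptional normals is $\lll p^5$.
\end{lemma}
\begin{proof}
Otherwise \eqref{eq:kappa} gives $\delta\gtrapprox1$ and a set $\HH$ of
at least $\delta p$ nonexceptional normals with
$\kappa_B(u)\ge\delta p^2$. Remove from $\HH$ the normals excluded in
Lemma~\ref{lem:surfacemixing}, and those with $u^\perp\subseteq\Theta$.

If $v$ is not a cylinder direction of $\Sigma$, then $\Sigma$ contains at
most $\sigma^2$ lines of direction $v$. Hence $t_B(v)\lessapprox p^2$. By
\eqref{eq:pairs}, only a small number of normals in $\HH$ are orthogonal
to $v$. Each line $u^\perp$, $u\in\HH$, meets $\Theta$ in a small number
of points, none of them a cylinder direction. A greedy choice thus gives
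$\HH'\subseteq\HH$, with $|\HH'|\gtrapprox p$, such that
Lemma~\ref{lem:surfacemixing} applies to every two of its members.

Put $\phi_u(z)=(n_B(u,z)-|B|/p)/p$. This function has mean zero and
absolute value at most one, and
$\sum_{b\in B}\phi_u(u\cdot b)=\kappa_B(u)$. For distinct
$u,u'\in\HH'$, Lemma~\ref{lem:mixing} gives
$\sum_{x\in\Sigma(\F_p)}\phi_u(u\cdot x)\phi_{u'}(u'\cdot x)\lll p^2$.
By Cauchy--Schwarz,
\[
 \bigl(|\HH'|\delta p^2\bigr)^2
 \le|B|\sum_{x\in\Sigma(\F_p)}\Bigl(\sum_{u\in\HH'}\phi_u(u\cdot x)\Bigr)^2
 \le p^2\bigl(|\HH'|\sigma p^2+|\HH'|^2\negl(p^2)\bigr)
 \lll|\HH'|^2p^4 ,
\]
which contradicts $\delta\gtrapprox1$.
\end{proof}

Let $B\subseteq A\cap\Sigma$ and $B'\subseteq A$. By
Lemma~\ref{lem:flat}, \eqref{eq:kappa}, and Cauchy--Schwarz, the sum of
$\kappa_{B,B'}^2$ over the nonexceptional normals is also $\lll p^5$.
Equations \eqref{eq:pairs} and \eqref{eq:incidence} now give a constant
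$\tau$ such that
\begin{equation}\label{eq:flat}
 t_{B,B'}(v)=\tau+\sum_{\substack{u\perp v\\u\text{ exceptional}}}
 \kappa_{B,B'}(u)+\epsilon(v),\qquad \sum_v\epsilon(v)^2\lll p^6 .
\end{equation}

\subsection{Almost all moments vanish}

\begin{proposition}\label{prop:high}
We have $p-k\lll p$.
\end{proposition}

Assume for the rest of this section that $p-k\gtrapprox p$. Then $F$ is
defined, and $t_{B,B'}$ vanishes outside $Z$ for all $B,B'\subseteq A$.

\begin{lemma}\label{lem:cylinders}
All rich surfaces of $A$ are cylinders with one common direction.
\end{lemma}
\begin{proof}
If a rich surface $\Sigma$ has no exceptional normals, take
$B=B'=A\cap\Sigma$. If there are two rich cylinders with different
directions, let $B$ and $B'$ be their intersections with $A$. Only one
normal is then exceptional for both, so
$\sum_u\kappa_{B,B'}(u)^2\lll p^5$. In either case
$t_{B,B'}=\tau+\epsilon$, with $\sum\epsilon^2\lll p^6$. Summing over $v$
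gives $\tau\gtrapprox p^2$. But $t_{B,B'}$ vanishes at more than
$p(p-k)\gtrapprox p^2$ points, a contradiction.

It remains to exclude a rich quadric cone. In suitable rational
coordinates its points are $\theta(y^2,yz,z^2)$, where $\theta$ is $1$ or
a fixed nonsquare. One value of $\theta$ gives a subset $B\subseteq A$
with $|B|\gtrapprox p^2$. An exceptional normal has the form
$u=(\alpha^2,2\alpha\beta,\beta^2)$, and on $B$ we have
$u\cdot x=\theta(\alpha y+\beta z)^2$. The profile thus has at least
$(p-1)/2$ zeros, so $\kappa_B(u)\gtrapprox p^2$.

Use \eqref{eq:flat} with $B'=B$. There are $p(p-1)/2$ points on no
rational tangent of the conic. Since $t_B\ge0$ at these points,
$\max(-\tau,0)\lll p^2$. Hence $t_B-\epsilon\gtrapprox p^2$ at every
point of every rational tangent. At least $p+1-k$ tangents do not divide
$F$, each of them has at least $p+1-k$ points outside $Z$, and a point
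lies on at most two tangents. So $|\epsilon|\gtrapprox p^2$ at
$\gtrapprox p^2$ points, contrary to \eqref{eq:flat}.
\end{proof}

By Proposition~\ref{prop:rich} there is at least one rich cylinder. Call
its direction $v_0$ \emph{vertical}. Let $\NN$ be the set of lines of
$\PG(2,p)$ through $v_0$ which do not divide $F$, and put
$l=p+1-|\NN|\le k$. Say that two points form an \emph{$\NN$-pair} if
their difference is not vertical and its direction lies on a line of
$\NN$.

\begin{lemma}\label{lem:fewpairs}
If $\Sigma$ is rich for $A$ and $B=A\cap\Sigma$, the number of
$\NN$-pairs in $B\times A$ is $\lll p^4$.
\end{lemma}
\begin{proof}
On $L\setminus\{v_0\}$, for $L\in\NN$, equation \eqref{eq:flat} reads
$t_{B,A}=\tau_L+\epsilon$, with $\tau_L$ constant. The left side vanishes
at $p-k$ or more of these points. Hence
$(p-k)\sum_L\tau_L^2\le\sum_v\epsilon(v)^2$. The sum of $t_{B,A}^2$ over
all these punctured lines is therefore $\lll p^6$. Apply Cauchy--Schwarz.
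\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
We distinguish two cases, according to the size of the set $A'$ in
Proposition~\ref{prop:structure}.

\emph{Case 1: $|A'|\lll p^2$.} Project vertically. The surfaces
$\Sigma_1,\ldots,\Sigma_s$ become small absolutely irreducible plane
curves $\gamma_1,\ldots,\gamma_s$, none of them a line, and $s\ge1$. The
set $\NN$ becomes a set of planar directions. Let $w(P)\le m$ be the
number of points of $A\setminus A'$ above $P$, and let $w(\ell)$ be the
total weight of a line $\ell$. Let $\sum_\ell$ run over the lines with
direction in $\NN$. Since $\sum_Pw(P)=mp-|A'|$ and
$\sum_Pw(P)^2\le m^2p$, Lemma~\ref{lem:fewpairs} gives
\[
 \sum_\ell\bigl(w(\ell)-m\bigr)^2\le2m|A'||\NN|+\negl(p^4)\lll p^4 .
\]
By Cauchy--Schwarz and Weil's bound,
\begin{equation}\label{eq:firstcount}
 I:=\sum_\ell w(\ell)\,|\ell\cap\gamma_1(\F_p)|=|\NN|\,mp+\negl(p^3).
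\end{equation}

We count $I$ in a second way. For each $j$, consider the morphism
\[
 \{(P',P)\in\gamma_1\times\gamma_j:P'\ne P\}\longrightarrow
 \PP^1\times\gamma_j,\qquad(P',P)\longmapsto([P'-P],P).
\]
It is mixing. This is clear if its degree is one. Otherwise, by
Lemma~\ref{lem:monodromy}, projection of $\gamma_1$ from a generic
$P\in\gamma_j$ has primitive monodromy and has a branch direction not
defined over $K$. It is therefore linearly disjoint from every Galois
cover of $\PP^1$ defined over $K$. Assign each $P$ to one curve
$\gamma_j$, and apply Lemma~\ref{lem:mixing} with $S=\gamma_j(\F_p)$,
taking $\phi=w/p$ on the assigned points and zero elsewhere. The pairs
$P'\ne P$ then contribute $|\NN|\,mp+\negl(p^3)$ to $I$. The pairs $P'=P$
contribute a further $|\NN||A\cap\Sigma_1|\gtrapprox p^3$. This
contradicts \eqref{eq:firstcount}.

\emph{Case 2: $|A'|\gtrapprox p^2$.} Now $\sum_i|A_i|\gtrapprox p^2$.
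Let $B$ be the intersection of $A$ with a rich cylinder. For a given
$C_i$, at most $p$ points $b\in B$ lie in a plane containing $C_i$. For
any other $b$, the points of $A_i$ which do not form an $\NN$-pair with
$b$ lie on at most $l+1$ planes through $b$, so they number at most
$(l+1)r_i$. If $l\le k-7\eta p$, this is at most $(1-\eta/2)|A_i|$, by
\eqref{eq:good}. There would then be $\gtrapprox p^4$ $\NN$-pairs in
$B\times A$, contrary to Lemma~\ref{lem:fewpairs}. Hence $l>k-7\eta p$.

On a line $L\in\NN$, the form $F$ vanishes to order at least $l$ at
$v_0$. Thus $|Z\cap L|\le7\eta p+1<m/2$. By Sz\H onyi's theorem
\cite[Theorem~5.2]{Szonyi}, any $n\le p$ noncollinear points of $\F_p^2$
determine at least $(n+3)/2$ directions. So if a plane with direction
line $L$ has at least $m$ points of $A$, they are collinear and number
exactly $m$. As $|A|=mp$, each of these $p$ planes meets $A$ in exactly
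$m$ collinear points. Call the resulting lines the $L$-lines.

We claim that they are all vertical; the argument is a version of Wolff's
hairbrush \cite{Wolff}. Suppose an $L$-line $\ell$ is not vertical. For
$a\in A\cap\ell$ and $L'\in\NN\setminus\{L\}$, the $L'$-line through $a$
is not vertical either, since otherwise it would lie in the vertical
plane through $\ell$. These are at least $m(p-k)$ distinct lines meeting
$\ell$. Some plane through $\ell$ contains $\gtrapprox p$ of them. Taking
$n=\lceil2p/m\rceil$ of those lines gives at least $nm-\binom n2>p$
coplanar points of $A$, which is impossible.

Thus $A$ consists of $m$ points on each of $p$ vertical lines, and it
contains no $\NN$-pair. Take one of the curves $C_i$. If it lies in a
vertical plane, then $|A_i|\le r_ip/m$, contrary to \eqref{eq:good}.
Otherwise $A_i$ is covered by $l$ vertical planes through one of its
points, each containing at most $r_i-1$ further points. Hence
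\[
 r_i(k-6\eta p)\le|A_i|\le1+k(r_i-1).
\]
This gives $k\le1+6r_i\eta p\le1+102\eta_0\mu^4p<m$, contrary to
Lemma~\ref{lem:lower}.
\end{proof}

\section{\texorpdfstring{Fuglede's conjecture for large subsets of $\F_p^3$}{Fuglede's conjecture for large subsets}}

\subsection{A trace identity}

The following lemma holds for every spectral pair of cardinality
\eqref{eq:intermediate}. Let $x$ and $y$ be triples of variables, and
write $\rho=(a-x)\cdot(e-y)$. Summing over $a\in A$ and $e\in E$, define
polynomials over $\F_p$ by
\[
 Q=\sum\rho^{p-1},\qquad
 U_j=\sum(a_j-x_j)\rho^{p-1},\qquad
 V_i=\sum(e_i-y_i)\rho^{p-1}.
\]

\begin{lemma}[The trace identity]\label{lem:trace}
\leavevmode
\begin{enumerate}
\item The polynomials $Q-m$ and $U_j$ have degree at most $p-k_A$ in $x$,
and vanish identically in $y$ when $x\in A$.
\item The polynomials $V_i$ have degree at most $p-k_E$ in $y$, and
vanish identically in $x$ when $y\in E$.
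\item We have $\partial U_j/\partial x_i=\partial V_i/\partial y_j$ and
$\sum_j\partial U_j/\partial x_j=-2Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
The summands of $Q$ and $U_j$ have degree at most $p$ in $(a,x)$, and the
terms of degree less than $k_A$ in $a$ sum to zero. This gives the degree
bound. Now let $x\in A$. For $a\ne x$, the normal $a-x$ is uniform for
$E$, so that
\[
 \sum_e\rho^{p-1}=m\sum_{z\in\F_p}\bigl(z-(a-x)\cdot y\bigr)^{p-1}=-m
\]
as a polynomial in $y$. Hence $Q=-m(N-1)=m$, and
$U_j=-m\sum_a(a_j-x_j)=0$ because $k_A\ge2$. This proves (1), and (2) is
symmetric. Both derivatives in (3) equal
\[
 \sum\bigl(-\delta_{ij}\rho^{p-1}+(a_j-x_j)(e_i-y_i)\rho^{p-2}\bigr),
\]
and the trace of this matrix is $-3Q+Q$.
\end{proof}

\subsection{The final contradiction}

\begin{proof}[Proof of Proposition~\ref{prop:sequence}]
By Proposition~\ref{prop:rich}, $A$ has a rich surface $\{f=0\}$. By
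Proposition~\ref{prop:high}, $p-k_A\le p-k_E\lll p$. In view of
\eqref{eq:half}, no curve occurs when Proposition~\ref{prop:structure} is
applied to $E$. Thus $E$ is covered by rich surfaces; let $\{g=0\}$ be
one of them. We take $f$ and $g$ absolutely irreducible, with
coefficients in $\F_p$.

A polynomial of degree $\lll p$ which vanishes on $A$ is divisible by
$f$. Otherwise it would cut out a curve of degree $\lll p$ on the
surface, and such a curve has $\lll p^2$ rational points. The same holds
for $E$ and $g$. Lemma~\ref{lem:trace} therefore gives
\[
 U_j=f(x)\Lambda_j(x,y),\qquad Q\equiv m\pmod{f(x)},\qquad g(y)\mid V_i .
\]
Fix a smooth point $x$ of $\{f=0\}$ over $K$, and put $\xi=\nabla f(x)$.
At this point the trace identity becomes
\[
 \frac{\partial V_i}{\partial y_j}=\xi_i\Lambda_j,\qquad
 \sum_j\xi_j\Lambda_j=-2m .
\]
Writing $\partial_\xi=\sum_j\xi_j\,\partial/\partial y_j$, we conclude that
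\[
 \partial_\xi V_i(x,\cdot)=-2m\xi_i .
\]
Choose $i$ with $\xi_i\ne0$. The polynomial $V_i(x,\cdot)$ has degree
less than $p$ and a nonzero constant derivative along $\xi$. In suitable
coordinates it is linear in one variable with constant leading
coefficient, so it is irreducible. It is therefore a scalar multiple of
$g$. Consequently $g$ vanishes on all of $E$, and $\partial_\xi g$ is a
nonzero constant.

The surface $\{f=0\}$ has degree less than $p$ and is not a plane, so its
gradients span at least two dimensions. The vectors $\xi$ for which
$\partial_\xi g$ is constant thus form a subspace of dimension at least
two. This subspace is defined over $\F_p$, and so is the nonzero linear
form $\xi\mapsto\partial_\xi g$ on it. After a linear change of
coordinates over $\F_p$, we have $g=y_1-g_0(y_2)$. Hence $E$ lies on $p$
parallel lines. By Lemma~\ref{lem:basic}, each carries exactly $m$ points.

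Let $u$ be any normal orthogonal to these lines. The values of
$n_E(u,\cdot)$ are multiples of $m$ which do not exceed $p$. They are
less than $p$, since $m\nmid p$, and there are at most $1+1/\mu$ of them.
One value is therefore taken $\gtrapprox p$ times. By
Lemma~\ref{lem:form}, the profile agrees modulo $p$ with a polynomial of
degree $\lll p$, so it is constant. Thus a whole projective line of
normals is uniform for $E$, contrary to Lemma~\ref{lem:basic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first claim that, for some $0<c<1$, no spectral set of cardinality
\eqref{eq:intermediate} has $m\ge p^{1-c}$. Otherwise, for each $n\ge2$
there is one with $p^{1-1/n}\le m\le p-1$. These inequalities force
$p\to\infty$ as $n\to\infty$, contradicting
Proposition~\ref{prop:sequence}.

A spectral set with at least $p^{2-c}$ points therefore has $p^2$ or
$p^3$ points. In the second case $\{0\}$ is a tiling complement. In the
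first case the set misses some direction. Indeed, otherwise all nonzero
Fourier coefficients of its spectrum would vanish, and the spectrum would
be the whole space. The line through the origin in a missing direction is
a tiling complement. Finally, every tile of $\F_p^3$ is spectral
\cite{Aten}.
\end{proof}

\subsection{\texorpdfstring{Comparison with the proof over $\F_{11}$}{Comparison with the proof over F11}}

Ferguson and Iosevich \cite{FI} also force moments to vanish by showing
that a direction set lies on no curve of low degree. Their lower bounds
for that degree come from incidence counts and planar classifications.
For the larger cardinalities at $p=11$, these bounds are already so close
to $p$ that the remaining profiles can be listed. For a general prime,
the incidence count of Lemma~\ref{lem:lower} gives little more than $m$
vanishing degrees.

The new step is to feed the moments of $A$ back into the estimate for its
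own directions. Proposition~\ref{prop:structure} converts them into
algebraic structure, which raises the number of vanishing degrees to
$p-\negl(p)$. Lemma~\ref{lem:trace} then takes the place of the
classification of profiles and slices.

Section~\ref{sec:moments} and the trace identity are valid for every $m$.
The restriction $m\ge p^{1-c}$ enters through the point counts in
Sections~\ref{sec:structure}--\ref{sec:surfaces}, which need a set to be
dense on the curves or surfaces that carry it. Extending the method to
the whole conjecture would require a replacement for these counts on
sparse sets.

\end{document}
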